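\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\HProj}{\mathrm{HProj}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Iso}{\mathrm{Iso}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{con}{Convention}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The Yano-Obata conjecture for complete metrics of arbitrary signature]{The Yano-Obata conjecture for complete metrics of arbitrary signature, and the index of the affine group}
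\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Yano-Obata conjecture for geodesically complete K\"ahler manifolds of arbitrary signature, in a form that includes discrete groups. Unless the manifold is $\C P(n)$ with a multiple of the Fubini-Study metric, the affine transformations have finite index in the group of holomorph-projective transformations. We find the largest possible index in every signature. On closed manifolds of any signature, complete or not, the index is at most two.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Definitions and main result.}
Throughout, $(M,g,J)$ is a connected K\"ahler manifold of complex dimension $n\ge2$, and $g$ may be indefinite. We say that it has \emph{signature} $(p,q)$, $p+q=n$, if the real signature of $g$ is $(2p,2q)$. The Levi-Civita connection is $\nabla$, and ``complete'' means geodesically complete.

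\begin{defn}
A regular curve $\gamma$ is \emph{$h$-planar} if $\nabla_{\dot\gamma}\dot\gamma$ lies in the span of $\dot\gamma$ and $J\dot\gamma$. Two K\"ahler metrics on $(M,J)$ with the same $h$-planar curves are \emph{$h$-projectively} (or \emph{c-projectively}) \emph{equivalent}. We write $\HProj$ for the group of biholomorphisms $f$ such that $f^*g$ is $h$-projectively equivalent to $g$. Its subgroups preserving $\nabla$ and $g$ are $\Aff$ and $\Iso$.
\end{defn}

\begin{exmp}
For $\C P(n)$ with the Fubini-Study metric $g_{FS}$ we have $\HProj=PGL(n+1,\C)$ and $\Aff=PU(n+1)$, so the index $[\HProj:\Aff]$ is infinite.
\end{exmp}

Put $\delta=|p-q|$ if $p\ne q$, and $\delta=2$ if $p=q$. Let
$$k(p,q)=\text{the largest odd integer not exceeding } n/\delta .$$

\begin{thm}\label{thm:main}
Let $(M,g,J)$ be a connected K\"ahler manifold of signature $(p,q)$, $p+q=n\ge2$. Suppose it is not isomorphic to $(\C P(n),c\cdot g_{FS},J)$ for any $c\ne0$.
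\begin{enumerate}
\item If $M$ is closed, then either $\HProj=\Aff$, or $\Aff=\Iso$ and this group has index two in $\HProj$.
\item If $g$ is complete, then $[\HProj:\Aff]\le 2\,k(p,q)$.
\end{enumerate}
\end{thm}

Part (1) does not assume completeness. A closed subgroup of finite index is open, so the identity components satisfy:

\begin{cor}[Yano-Obata conjecture]\label{cor:YO}
For a complete connected K\"ahler manifold of arbitrary signature and complex dimension $n\ge2$, we have $\HProj_0=\Aff_0$ unless the manifold is $(\C P(n),c\cdot g_{FS},J)$.
\end{cor}

Neither bound in Theorem \ref{thm:main} can be lowered.

\begin{thm}\label{thm:sharp}
In every signature $(p,q)$ with $p+q\ge2$ there is a complete connected K\"ahler manifold with $[\HProj:\Aff]=2k(p,q)$. In every dimension $n\ge2$ there is a closed Riemannian one with $[\HProj:\Aff]=2$.
\end{thm}

\begin{rem}
The optimal bound in the complete case is $2$ for definite metrics and $2n$ when $|p-q|=1$. It first exceeds $2$ in signature $(2,1)$, where it is $6$. Corollary \ref{cor:YO} concerns groups and does not extend to incomplete vector fields, as flat $\C^n$ shows.
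\end{rem}

\subsection{History and motivation.}
The notion of $h$-projective equivalence goes back to Otsuki and Tashiro \cite{OT}, and it is closely tied to hamiltonian $2$-forms \cite{ACG,ACGT}. Matveev and Rosemann \cite{MR}, building on \cite{FKMR}, proved that $\HProj_0=\Iso_0$ on closed Riemannian K\"ahler manifolds other than $\C P(n)$. Their theorem has been extended in three ways.
\begin{itemize}
\item Calderbank, Eastwood, Matveev and Neusser \cite{CEMN} proved $\HProj_0=\Aff_0$ for complete Riemannian metrics.
\item Bolsinov, Matveev and Rosemann \cite{BMR} proved it for closed manifolds of arbitrary signature.
\item Matveev and Neusser \cite{MN} proved $[\HProj:\Aff]\le2$ for complete Riemannian metrics. Finiteness of the index on closed Riemannian K\"ahler manifolds had been stated by Zeghib \cite{Z}.
\end{itemize}
Theorem \ref{thm:main} contains these statements; for definite metrics our proof relies on \cite{MN}. What is new is the indefinite case. To our knowledge, Corollary \ref{cor:YO} was open for complete indefinite metrics, and no bound on the index was known for indefinite metrics even on closed manifolds.

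The difficulty is that two points of an indefinite manifold need not be joined by a geodesic. The global ordering of eigenvalues, on which the Riemannian proofs rest, is therefore unavailable. The proof in \cite{BMR} replaces it by compactness and the flow of an $h$-projective vector field. In part (1) we have no flow, and in part (2) we have neither a flow nor compactness.

\section{The main equation and the scheme of the proof of Theorem \ref{thm:main}}
\subsection{The main equation and its known consequences.}\label{sec:known}
We view $TM$ as a complex vector bundle with $i=J$ and the hermitian form $\langle X,Y\rangle=g(X,Y)+i\,g(X,JY)$. Traces, determinants and multiplicities are complex. We write $\|d\phi\|^2=g(\grad\phi,\grad\phi)$, which may be negative.

Let $\Sol(g)$ be the space of complex-linear self-adjoint fields $A$ satisfying
\begin{equation}\label{eq:main}
(\nabla_XA)Y=\langle Y,X\rangle\Lambda+\langle Y,\Lambda\rangle X,\qquad \Lambda=\tfrac12\grad\trace A .
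\end{equation}
Its dimension $D(g)$ is the \emph{degree of mobility}. By \cite{DM} (see also \cite[\S2]{MR}), the metrics $h$-projectively equivalent to $g$ are exactly
\begin{equation}\label{eq:gbar}
\bar g=|\det A|^{-1}g(A^{-1}\cdot,\cdot),\qquad A\in\Sol(g)\text{ invertible}.
\end{equation}
With $\Phi=-\frac12d\log|\det A|$, the connections are related by
\begin{equation}\label{eq:conn}
\bar\nabla_XY-\nabla_XY=\Phi(X)Y+\Phi(Y)X-\Phi(JX)JY-\Phi(JY)JX ,
\end{equation}
and they coincide if and only if $\Lambda\equiv0$. Put $\sigma_g=g^{-1}\otimes\vol_g^{1/(n+1)}$. Then $\sigma_{\bar g}=A\sigma_g$, and the space $\mathcal S=\Sol(g)\,\sigma_g$ is the same for $g$ and $\bar g$ \cite[Lemma 1 and Appendix A]{MR}. Hence $\HProj$ acts linearly on $\mathcal S$.

A \emph{Killing potential} is a function $\phi$ such that $K=J\grad\phi$ is a Killing field; $K$ is then holomorphic. If the first and second derivatives of $\phi$ vanish at one point, then $\phi$ is constant. If $K\not\equiv0$, the components of its zero set are totally geodesic complex submanifolds with tangent spaces $\ker\nabla K$, and this set does not separate $M$.

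For $A\in\Sol(g)$ the following holds in every signature; see \cite{ACG,To}, \cite[\S5]{CEMN} and \cite[Lemma 2.2]{BMR}.
\begin{itemize}
\item[(K)] The coefficients of $\det(t-A)$ are Killing potentials, and $\nabla\Lambda$ commutes with $A$.
\item[(I)] For every real $t$, the function $g(\adj(t-A)X,X)$ is an integral of the geodesic flow. Here $\adj B=\det B\cdot B^{-1}$.
\end{itemize}
Write $\det(t-A)=\kappa(t)\chi(t)$, where $\kappa$ is the monic factor with constant coefficients of largest degree. The coefficients of $\chi$ are again Killing potentials. Its roots $\rho_1,\dots,\rho_\ell$ are the \emph{non-constant eigenvalues}. We put
$$\chi_j(t)=\chi(t)/(t-\rho_j),\qquad \Delta_j=\chi_j(\rho_j).$$
Let $M^0$ be the set where all $\rho_j$ are simple eigenvalues of $A$ and all $d\rho_j\ne0$. Let $\mathcal P$ be the space of real polynomials of degree less than $\ell$.

\begin{thm}[{\cite[\S1.3]{BMR}}; \cite{ACG} in the Riemannian case]\label{thm:local}
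The set $M^0$ is open and dense. Near a point of $M^0$ where the $\rho_j$ are real, $M$ is a product with coordinates $\rho_1,\dots,\rho_\ell$, $y\in\mathcal P^*$ and a further factor $N$, and
\begin{equation}\label{eq:normal}
\begin{split}
g&=\sum_j\Big(\frac{\Delta_j}{F_j}\,d\rho_j^2+\frac{F_j}{\Delta_j}\,\theta(\chi_j)^2\Big)+g_N(\chi(A_N)\cdot,\cdot),\\
g(J\cdot,\cdot)&=\sum_j\theta(\chi_j)\wedge d\rho_j+\omega_N(\chi(A_N)\cdot,\cdot).
\end{split}
\end{equation}
Here $F_j$ is a nowhere zero function of $\rho_j$, and $(N,g_N,\omega_N)$ is K\"ahler with a parallel hermitian endomorphism $A_N$ of characteristic polynomial $\kappa$. The $\mathcal P^*$-valued form $\theta$ is $dy$ plus a $1$-form on $N$, with $d\theta(P)=\omega_N(P(A_N)\cdot,\cdot)$. The three kinds of summands in $g$ give an $A$-invariant splitting: $A$ equals $\rho_j$ on the plane belonging to $d\rho_j$ and $\theta(\chi_j)$, and it equals $A_N$ on the rest. Conversely, such data always define a K\"ahler structure and a solution of \eqref{eq:main}.
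\end{thm}

We read off the following facts from \eqref{eq:normal}.
\begin{itemize}
\item[(a)] The vectors $\grad\rho_j$ are mutually orthogonal eigenvectors with eigenvalues $\rho_j$, and $F_j=\Delta_j\|d\rho_j\|^2$ satisfies $dF_j\wedge d\rho_j=0$.
\item[(b)] The fields $W_j=\grad\rho_j/\|d\rho_j\|^2=\partial/\partial\rho_j$ commute. Their common integral manifolds are totally geodesic, with metric $g_0=\sum_j\Delta_jF_j^{-1}d\rho_j^2$.
\item[(c)] The flow of $W_j$ preserves $\chi_j$ and the measure $\vol_g/|\kappa(\rho_j)\Delta_j|$.
\end{itemize}
Wherever $\rho_j$ is a simple root of $\chi$, the functions $\rho_j$ and $F_j$ are smooth, and the identities for $\rho_j$ in (a) persist by continuity. If $\rho_j$ is even a simple real eigenvalue of $A$, its eigenline is not null. There $F_j\neq0$ if and only if $d\rho_j\ne0$, and in that case $W_j$ is defined and (c) holds.

We also use two global results.

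\begin{thm}[{\cite[\S1.4 and \S2]{FKMR}}]\label{thm:FKMR}
Let $D(g)\ge3$, the signature being arbitrary. For every $A\in\Sol(g)$ there are a constant $B$ and a function $\mu$ with
\begin{equation}\label{eq:ext}
\nabla\Lambda=\mu\,\Id+BA,\qquad d\mu=2B\,g(\cdot,\Lambda).
\end{equation}
If $M$ is closed and is not $(\C P(n),c\cdot g_{FS},J)$, then $\HProj=\Aff$.
\end{thm}

\begin{thm}[{\cite[Theorems 1.2 and 1.4]{MN}}, \cite{CEMN}]\label{thm:MN}
Let $g$ be definite and complete, and suppose the manifold is not $(\C P(n),c\cdot g_{FS},J)$. Then $[\HProj:\Aff]\le2$, and $\HProj=\Aff$ if $D(g)\ge3$.
\end{thm}

\subsection{Scheme of the proof.}
Section \ref{sec:D3} treats complete indefinite metrics with $D(g)\ge3$. This leaves the case $D(g)=2$, in which $\HProj$ acts on the eigenvalues of $A$ by M\"obius transformations.

In Section \ref{sec:real} we show that the non-constant eigenvalues are real, and we construct a sign which prevents $g$ from being mapped to a negative multiple of itself. In Section \ref{sec:closed} we show that on a closed manifold these eigenvalues fill a single interval. Section \ref{sec:D2} excludes hyperbolic M\"obius transformations for indefinite metrics.

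What remains is essentially a finite cyclic or dihedral group. In Section \ref{sec:final} we bound its order, using the single interval in the closed case and the sign together with a count of signatures in the complete case. Theorem \ref{thm:sharp} is proved in Appendix \ref{app}.

\subsection{Relation with projective equivalence.}
Theorem \ref{thm:main} is the $h$-projective counterpart of a conjecture of Zeghib \cite{Z} on projective groups of compact or complete pseudo-Riemannian manifolds. We do not address that conjecture, since our arguments need the complex structure.

Several ideas come from the projective theory. The M\"obius action and the resulting dihedral groups appear in \cite{Z}, and they were refined in \cite{M,MN}. The use of null geodesics for large degree of mobility follows Kiosak and Matveev \cite{KM}. The maximum principle for non-real eigenvalues on closed manifolds was used in \cite{BM} and in \cite[Proposition 5.3]{BMR}.

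\section{Complete indefinite metrics of degree of mobility $D(g)\ge3$}\label{sec:D3}

\begin{lem}\label{lem:D3}
Let $g$ be indefinite with $D(g)\ge3$, and let $\bar g$ be $h$-projectively equivalent to $g$. If both metrics are complete, then $\bar\nabla=\nabla$.
\end{lem}
\begin{proof}
Take $A$ as in \eqref{eq:gbar}. Put $\phi=|\det A|$, $Y=A^{-1}\Lambda$ and $\nu=\mu-g(Y,\Lambda)$. Equations \eqref{eq:main} and \eqref{eq:ext} give, in turn,
$$d\log\phi=2g(\cdot,Y),\qquad \nabla_XY=\nu A^{-1}X+BX-\langle Y,X\rangle Y,\qquad d\nu=-2\nu\,g(\cdot,Y).$$
In particular $\nu\phi$ is constant.

Suppose $Y\not\equiv0$. The null vectors span each tangent space and form a complex cone. So there is a null geodesic $\gamma:\R\to M$ for which $w=\langle\dot\gamma,Y\rangle$ is real and nonzero at $s=0$. By (I), $\phi\langle A^{-1}\dot\gamma,\dot\gamma\rangle$ is constant. Hence
$$\dot w+w^2=C\phi^{-2}$$
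with a real constant $C$. It follows that $w$ stays real, that $\dot\phi=2w\phi$, and that $\ddot\phi=2C/\phi+2w^2\phi$. Differentiating once more gives $\dddot\phi=0$. Thus $\phi\circ\gamma$ is a positive polynomial of degree two.

Since $w$ is real, $\Phi(J\dot\gamma)=0$, and \eqref{eq:conn} gives $\bar\nabla_{\dot\gamma}\dot\gamma=-(\dot\phi/\phi)\dot\gamma$. So $\gamma$ is a geodesic of $\bar g$ with affine parameter $\int ds/\phi$, which is bounded. As $\bar g$ is complete, $\gamma(s)$ converges for $s\to\infty$. This contradicts $\phi(\gamma(s))\to\infty$. Hence $\Lambda\equiv0$.
\end{proof}

\section{Basic properties of the non-constant eigenvalues}\label{sec:real}
In this section and the next, $A\in\Sol(g)$ is a solution with $\ell\ge1$.

\subsection{The non-constant eigenvalues are real}
\begin{prop}\label{prop:real}
Suppose that $M$ is closed, or that $g$ is complete and some $t_0\in\R$ is nowhere an eigenvalue of $A$. Then all roots of $\chi$ are real at every point.
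\end{prop}
\begin{proof}
Let $\lambda$ be a non-real eigenvalue at a point $x$. Near $x$, let $E$ and $E'$ be the sums of the generalized eigenspaces for the eigenvalues close to $\lambda$ and to $\bar\lambda$. These subbundles are totally null, and their spectral projections $\Pi,\Pi'$ are adjoint to each other. By \eqref{eq:main}, the function $\tau=\trace(\Pi A)$ satisfies
\begin{equation}\label{eq:dtau}
d\tau(X)=\trace(\Pi\nabla_XA)=\langle\Pi X,\Lambda\rangle+\langle\Lambda,\Pi'X\rangle .
\end{equation}
In particular:
\begin{itemize}
\item[$(*)$] if $\rho$ is a non-real root of $\chi$ at a point of $M^0$, then $\Lambda$ is not orthogonal to both of the eigenlines of $\rho$ and $\bar\rho$.
\end{itemize}

\emph{The complete case.} Suppose $\chi$ has a non-real root $\rho$ at some point, which we may take in $M^0$. By $(*)$, after possibly replacing $\rho$ by $\bar\rho$, there is an eigenvector $X$ for $\rho$ with $\langle X,\Lambda\rangle=t_0-\rho$. It is null. Let $\gamma$ be the geodesic with $\dot\gamma(0)=X$, and define $r(s)$ by $r(0)=\rho$ and $\dot r=\langle\dot\gamma,\Lambda\rangle$.

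By \eqref{eq:main}, the field $A\dot\gamma-r\dot\gamma$ is parallel along $\gamma$, so it vanishes. By (K), $\nabla_{\dot\gamma}\Lambda$ also lies in $\ker(A-r)$. This space is totally null as long as $r\notin\R$, and then $\ddot r=\langle\dot\gamma,\nabla_{\dot\gamma}\Lambda\rangle=0$. Therefore $r(s)=\rho+s(t_0-\rho)$ on $[0,1]$. So $t_0$ is an eigenvalue at $\gamma(1)$, a contradiction.

\emph{The closed case.} Choose $x$ and a root $\lambda$ of $\chi$ at $x$ with the largest possible imaginary part, and suppose $\operatorname{Im}\lambda>0$. Then $\operatorname{Im}\tau$ has a local maximum at $x$.

For sections $X,Y$ of $E$, equation \eqref{eq:main} gives $(\nabla_XA)Y\in E$. Hence the tensorial map $Y\mapsto(\Id-\Pi)\nabla_XY$ commutes with $A$. It vanishes, because the spectra of $A$ on $E$ and on $\ker\Pi$ are disjoint. So geodesics tangent to $E$ stay tangent to $E$. Along them $\ddot\tau=\langle\dot\gamma,\nabla_{\dot\gamma}\Lambda\rangle=0$ by (K). The same holds for $E'$, and $d\tau$ vanishes on $(E\oplus E')^\perp$.

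Thus $\operatorname{Im}\tau$ keeps its maximal value if we move from $x$ along a short geodesic tangent to $E$, then along one tangent to $E'$, and then along a curve tangent to $(E\oplus E')^\perp$. Such paths cover a neighborhood of $x$, so $\operatorname{Im}\tau$ is constant there. Applying \eqref{eq:dtau} to $X$ and $JX$, we find $\Lambda\perp E\oplus E'$ near $x$. This contradicts $(*)$.
\end{proof}

\begin{con}
In the rest of Sections \ref{sec:real} and \ref{sec:closed}, the hypothesis of Proposition \ref{prop:real} holds. We order the roots, $\rho_1\le\dots\le\rho_\ell$. They are continuous functions on $M$.
\end{con}

\subsection{Multiple roots}
\begin{lem}\label{lem:mult}
Let $a$ be a multiple root of $\chi$ at a point $x$. Then:
\begin{enumerate}
\item the function $\chi(a)$ has a critical point at $x$;
\item the roots close to $a$ cannot be all $\ge a$, or all $\le a$, throughout a neighborhood of $x$.
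\end{enumerate}
\end{lem}
\begin{proof}
Let $\varepsilon$ be the distance from $x$ in a chart. The sums below run over the roots close to $a$, and are smooth functions near $x$.

The function $\sum(\rho_j-a)^2$ is nonnegative and vanishes at $x$, so it is $O(\varepsilon^2)$. Hence $\rho_j-a=O(\varepsilon)$ and $\chi(a)=O(\varepsilon^2)$, which proves (1).

If the roots stayed on one side of $a$, the same argument applied to $\pm\sum(\rho_j-a)$ would give $\rho_j-a=O(\varepsilon^2)$ and $\chi(a)=O(\varepsilon^4)$. The Killing potential $\chi(a)$ would then vanish identically, contrary to the definition of $\kappa$.
\end{proof}

Let $M^*$ be the set where the gradients of the $\ell$ non-leading coefficients of $\chi$ are linearly independent over $\C$. It contains $M^0$ by (a). These gradients are holomorphic vector fields, so $M\setminus M^*$ is a proper analytic subset. Hence $M^*$ is \emph{connected}. By Lemma \ref{lem:mult}(1), the roots of $\chi$ are simple on $M^*$, and their differentials are independent there.

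\subsection{No transformation preserves $A$ and reverses the sign of $g$}
\begin{lem}\label{lem:sign}
There is no biholomorphism $f$ with $f^*A=A$ and $f^*g=-Cg$, where $C>0$ is a constant.
\end{lem}
\begin{proof}
Write $\adj(t-A)=\kappa_0(t)Q(t)$, where $Q$ is polynomial in $t$ and $\kappa_0$ is a real monic polynomial with constant coefficients of largest possible degree. For every real $c$ we then have $Q(c)\not\equiv0$, and $Q(c)$ is a Killing tensor by (I). Since $\kappa_0$ divides $\det(t-A)$, it divides $\kappa$.

Put $V=\grad\rho_1$. On $M^0$, the operator $\adj(\rho_1-A)$ is $\kappa(\rho_1)\Delta_1$ times the orthogonal projection onto $\C V$. Thus
$$Q(\rho_1)=w\,\Delta_1^2\,\langle\cdot,V\rangle V,\qquad w=\frac{(\kappa/\kappa_0)(\rho_1)}{F_1}.$$
On $M^*$, both $V$ and $\Delta_1$ are smooth and nowhere zero. So $w$ extends smoothly to $M^*$, and $dw\wedge d\rho_1=0$ there.

Suppose $w(x)=0$ at some $x\in M^*$, and put $c=\rho_1(x)$. Then $Q(c)$ vanishes on the hypersurface $\rho_1=c$ near $x$. The integral $g(Q(c)X,X)$ therefore vanishes along all geodesics crossing this hypersurface transversally, hence on an open subset of $TM$. So the Killing tensor $Q(c)$ vanishes on an open subset of $M$, and hence everywhere. This is a contradiction.

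Thus $w$ has constant sign on the connected set $M^*$. A map $f$ as in the statement would give $w\circ f=-Cw$.
\end{proof}

\section{On a closed manifold the non-constant eigenvalues fill one interval}\label{sec:closed}
Let $M$ be closed and $R=\bigcup_j\rho_j(M)$. This is a finite union of compact intervals of positive length. We write $\phi\asymp\psi$ if $\phi/\psi$ lies between two positive constants.

\subsection{The boundary points of $R$}
\begin{lem}\label{lem:end}
Let $a$ be a boundary point of $R$, and let $Z$ be a component of $\{\chi(a)=0\}$. Then $\chi=(t-\rho)\tilde\chi$ near $Z$, where $\rho$ is a simple root equal to $a$ on $Z$. Near $Z$, let $E$ be the sum of the generalized eigenspaces for the eigenvalues close to $a$. Then:
\begin{enumerate}
\item $g$ is definite on $E$, and $\big|\|d\rho\|^2\big|\asymp|\rho-a|$ near $Z$;
\item $Z$ is a totally geodesic K\"ahler submanifold with $TZ=E^\perp$. The restriction of $A$ to $Z$ satisfies \eqref{eq:main}, and the non-constant factor of its characteristic polynomial is $\tilde\chi$.
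\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $R$ contains no points slightly below $a$. The root is simple by Lemma \ref{lem:mult}(2). Near $Z$ we have $\rho\ge a$ and $\chi(a)=(a-\rho)\tilde\chi(a)$. So $Z$ is a component of the zero set of the Killing field $J\grad\chi(a)$. Along $Z$, the operator $S=\nabla\grad\rho$ is therefore complex-linear and has kernel $TZ$. Hence $Z$ is a Morse-Bott minimum of $\rho$, of complex codimension $r=\operatorname{rank}S$. The component $U_\varepsilon$ of $\{\rho<a+\varepsilon\}$ containing $Z$ has volume $\asymp\varepsilon^r$.

We compute this volume in a second way. For small $\varepsilon$, the root $\rho$ is a simple eigenvalue of $A$ on $U_\varepsilon\setminus Z$, and $d\rho\ne0$ there. So $W=\grad\rho/\|d\rho\|^2$ is defined, and its flow maps the compact level sets of $\rho$ to each other. By (c),
\begin{equation}\label{eq:push}
\rho_*\big(\vol_g/|\tilde\chi(\rho)|\big)=\mathrm{const}\cdot|\kappa(\rho)|\,d\rho .
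\end{equation}
If $a$ has multiplicity $m\ge0$ in $\kappa$, the volume of $U_\varepsilon$ is thus $\asymp\varepsilon^{m+1}$. We conclude that $r=m+1=\operatorname{rank}E$.

Differentiating $(A-\rho)\grad\rho=0$ at points of $Z$ gives $(A-a)S=0$. So the image of $S$ lies in $E$, and it equals $E$ because the ranks agree. Since $E$ is nondegenerate, so is $TZ=\ker S=E^\perp$, and $S$ is invertible on $E$. For small $X\in E|_Z$,
$$\|d\rho\|^2(\exp X)=g(SX,SX)+O(|X|^3).$$
The left side has constant sign on the connected set $U_\varepsilon\setminus Z$. Hence $g$ is semidefinite, and therefore definite, on $E$. This proves (1).

Equation \eqref{eq:main} restricts to the totally geodesic submanifold $Z$, because $A$ preserves $TZ$. The characteristic polynomial of the restriction is $\tilde\chi\cdot\kappa/(t-a)^m$. The trajectories of $-W$ accumulate on $Z$ and preserve $\tilde\chi$. So $\tilde\chi$ takes the same values on $Z$ as on $U_\varepsilon$. This set of values has interior points among the monic polynomials of degree $\ell-1$. Hence $\tilde\chi|_Z$ has no constant factor.
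\end{proof}

\subsection{There are no gaps}
For Riemannian metrics, the next statement is contained in the classification in \cite{ACGT}.

\begin{prop}\label{prop:conn}
If $M$ is closed, then $R$ is an interval.
\end{prop}
\begin{proof}
Otherwise $\max\rho_i<\min\rho_{i+1}$ for some $i$. If $i\ge2$, we replace $M$ by the submanifold $Z$ of Lemma \ref{lem:end} for $a=\min R$. This removes $\rho_1$ and keeps the gap. If $\ell-i\ge2$, we do the same with $a=\max R$. Repeating this, we may assume that
$$\ell=2,\qquad\rho_1(M)=[a_1,b_1],\qquad\rho_2(M)=[a_2,b_2],\qquad b_1<a_2 .$$
Both roots are now smooth on $M$. Write $\rho=\rho_1$.

\emph{Step 1. On $\{a_1<\rho<b_1\}$, the field $W_1$ is defined and $F_1$ is a nowhere zero function of $\rho$.}
Fix a component $Z$ of $\{\rho=a_1\}$. Let $U(b)$ be the component of $\{\rho<b\}$ containing $Z$. Take the largest $b\le b_1$ such that $d\rho\ne0$ and $\kappa(\rho)\neq0$ on $U(b)\setminus Z$. This set is connected, and the flow of $W_1$ identifies the level sets of $\rho$ in it. So these level sets are connected, $F_1$ is a function of $\rho$ there, and \eqref{eq:push} holds.

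Suppose $d\rho\ne0$ at some point $x\in\partial U(b)$. Then the density in \eqref{eq:push} stays away from zero as $\rho\to b$, so $\kappa(b)\ne0$. Hence $F_1(x)\neq0$, and $F_1(\rho)$ has a nonzero limit as $\rho\to b$. But then $d\rho\ne0$ on all of $\partial U(b)$, and $b$ is not maximal.

Thus $\partial U(b)$ lies in the zero set of $J\grad\chi(b)$, which does not separate $M$. So $U(b)$ is dense. It follows that $b=b_1$ and $U(b)=\{\rho<b_1\}$.

\emph{Step 2. Comparison of two periods.}
Let $c\in\{a_2,b_2\}$. By Lemma \ref{lem:end}(2), $\rho$ is not constant on $\{\rho_2=c\}$. This set therefore contains a trajectory of $W_1$ on which $\rho$ runs through $(a_1,b_1)$. Along it $d\rho_2=0$, so the gradient of $\|d\rho\|^2=F_1(\rho)/(\rho-\rho_2)$ is proportional to $\grad\rho$. Hence the trajectory, parametrized by arc length, is a geodesic $\gamma$, and
$$\dot\rho^2=|F_1(\rho)|/(c-\rho).$$

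By Lemma \ref{lem:end}(1), $\gamma$ has finite length $L$. Near both ends, $\dot\gamma$ is a unit vector in a definite subbundle, so it stays in a compact subset of $TM$. Thus $\gamma$ extends to a geodesic on $[0,L]$. By the same lemma $\ddot\rho\ne0$ at both ends, and
$$2|\ddot\rho(0)|=\frac{m_a}{c-a_1},\qquad 2|\ddot\rho(L)|=\frac{m_b}{c-b_1}.$$
Here $m_a=\lim_{\rho\to a_1}|F_1|/(\rho-a_1)$ and $m_b=\lim_{\rho\to b_1}|F_1|/(b_1-\rho)$ are positive and do not depend on $c$.

Along $\gamma$, the Killing field $K=2J\Lambda$ equals $\pm\dot\rho\,J\dot\gamma$. Its flow therefore fixes both endpoints. It rotates $\dot\gamma(0)$ and $\dot\gamma(L)$ in their complex lines, with angular speeds $|\ddot\rho(0)|$ and $|\ddot\rho(L)|$. An isometry fixes $\dot\gamma(0)$ if and only if it fixes $\dot\gamma(L)$. So the two speeds are equal, that is,
$$\frac{c-b_1}{c-a_1}=\frac{m_b}{m_a}.$$
The left side is an injective function of $c$, so this cannot hold for both $c=a_2$ and $c=b_2$.
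\end{proof}

\section{K\"ahler manifolds of degree of mobility $D(g)=2$ with a non-affine $h$-projective transformation}\label{sec:D2}

\begin{con}
In this section $M$ is closed or $g$ is complete, $D(g)=2$, and $\HProj\ne\Aff$. We fix a basis $\Id,A$ of $\Sol(g)$. Then $\Lambda\not\equiv0$, so $\ell\ge1$.
\end{con}

\subsection{The action by M\"obius transformations}
For $f\in\HProj$, write $f^*(A\sigma_g)=(aA+b)\sigma_g$ and $f^*\sigma_g=(cA+d)\sigma_g$. Put $T_f(t)=(at+b)/(ct+d)$. Then
\begin{equation}\label{eq:mob}
f^*A=T_f(A),\qquad f^*g=|\det(cA+d)|^{-1}g((cA+d)^{-1}\cdot,\cdot).
\end{equation}
The map $f\mapsto T_f$ is a homomorphism onto a group $G\subset PGL(2,\R)$. The transformation $f$ is affine exactly when $c=0$. Hence
\begin{equation}\label{eq:index}
[\HProj:\Aff]=|G\cdot\infty| .
\end{equation}

By \eqref{eq:mob}, $T_f$ permutes the roots of $\kappa$, and it sends the roots of $\chi$ at $x$ to those at $f(x)$, respecting multiplicities. No point of $G\cdot\infty$ is ever an eigenvalue. In particular, Proposition \ref{prop:real} and the rest of Section \ref{sec:real} apply.

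Let $G^+\subset G$ be the subgroup preserving the orientation of $\R P^1$. The number of roots of $\chi$ on each side of $T_f^{-1}(\infty)$ is constant on $M$. So $T_f\circ\rho_j=\rho_{\pi(j)}\circ f$ for a permutation $\pi$ depending only on $T_f$. If $T_f\in G^+$, then $\pi$ is a cyclic shift. Let $G_0$ consist of the elements of $G^+$ with $\pi=\mathrm{id}$. It is normal in $G$, and $G^+/G_0$ is a finite cyclic group.

\begin{prop}\label{prop:hyp}
If some element of $G_0$ moves $\infty$, then $g$ is definite and $[\HProj:\Aff]=\infty$.
\end{prop}

The proof occupies the rest of this section. Let $T=T_f\in G_0$ move $\infty$. Each interval $\rho_j(M)$ is $T$-invariant and misses both $\infty$ and $T(\infty)$. Its closure in $\R P^1$ is therefore an arc with two distinct endpoints, and $T$ fixes them. So $T$ is hyperbolic with two finite fixed points, and the index is infinite by \eqref{eq:index}.

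Replacing $A$ by an affine function of $A$, we may assume that the fixed points are $0$ and $1$. Then
\begin{equation}\label{eq:01}
\overline{\rho_j(M)}=[0,1]\ \text{ for all }j,\qquad\text{and the roots of $\kappa$ lie in }\{0,1\}.
\end{equation}
The second statement holds because $T$ has no other periodic points in $\C P^1$. On $M^*$ the $\rho_j$ are submersions, so they take values in $(0,1)$. Hence $M^0=M^*$, and this set is connected.

\subsection{There is exactly one non-constant eigenvalue}
If $M$ is closed, this is immediate. Take $x\in M^0$ and replace $f$ by $f^{-1}$ if necessary. At an accumulation point of the sequence $f^k(x)$, all $\rho_j$ vanish. By Lemma \ref{lem:mult}(2), $\ell=1$.

In the complete case we need a substitute for the global ordering of the eigenvalues.

\begin{lem}\label{lem:order}
Let $g$ be complete, and assume \eqref{eq:01}. Then $\ell=1$. Moreover, $\rho_1$ runs through $(0,1)$ on every maximal trajectory of $W_1$ in $M^0$, and $F_1$ is a function of $\rho_1$ on all of $M^0$.
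\end{lem}
\begin{proof}
Put $\rho_2\equiv1$ if $\ell=1$. For $x\in M^0$, let $(\alpha(x),\beta(x))\subset(0,\rho_2(x))$ be the range of $\rho_1$ on the maximal $W_1$-trajectory through $x$. Along this trajectory we regard $F_1$ as a function of $\rho_1$.

Let $\mathcal C=\{r\in\R^\ell:0<r_1<\dots<r_\ell<1\}$. A \emph{lift} of a convex set $U\subset\mathcal C$ is a map $s:U\to M^0$ with $\rho_j\circ s=r_j$ and $\partial_js=W_j\circ s$ for all $j$. By (b), local lifts exist through every point of $M^0$, and two lifts of $U$ that agree at one point coincide. On a lift, $F_j$ depends on $r_j$ only, and $g_0$-geodesics are mapped to geodesics of $M$.

\emph{Step 1. If an endpoint of $(\alpha(x),\beta(x))$ lies in $(0,\rho_2(x))$, then $F_1$ has no smooth nonzero extension to it.}
Suppose it has one at $\beta=\beta(x)$; the other endpoint is treated in the same way. Put $r^0=\rho_1(x)$. Let $U'$ be a small closed cube centered at $(\rho_2,\dots,\rho_\ell)(x)$. Let $r^*\in(r^0,\beta]$ be maximal such that $[r^0,r^*)\times U'$ has a lift $s$ through $x$.

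The metric $g_0$ is smooth and nondegenerate on the closed box $U=[r^0,r^*]\times U'$. So each point $v$ of the face $r_1=r^*$ is the endpoint of a $g_0$-geodesic running in the interior of $U$. By completeness, the lift of this geodesic has a limit $z\in M$. At $z$ the $\rho_j$ equal $v_j$, so they are simple eigenvalues, and the $F_j$ are nonzero by continuity. Thus $z\in M^0$.

The lift through $z$ of a small ball around $v$ contains the end of the lifted geodesic. It therefore agrees with $s$ on the part of the ball lying in the interior of $U$. If two such balls meet, their intersection is convex and meets the interior of $U$. So these lifts fit together and extend $s$ beyond $r^*$. This contradicts the choice of $r^*$ or, if $r^*=\beta$, the definition of $\beta$.

\emph{Step 2. Let $c$ be a path in $M^0$ on which $\rho_1$ is constant. Let $I$ be a compact interval containing this constant, with $I\subset(0,\min\rho_2\circ c)$. If the trajectory through one point of $c$ covers $I$, then so do the trajectories through all points of $c$, with the same function $F_1$ on $I$.}
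The set of parameters for which the trajectory covers $I$ is open. On each component of this set, $F_1|_I$ does not depend on the parameter, because $dF_1\wedge d\rho_1=0$. At a boundary point of a component, $F_1$ agrees with this same function on the part of $I$ that is covered. By Step 1, all of $I$ is covered. So the set is also closed.

\emph{Step 3. If $\ell\ge2$, then $\beta(x)<\rho_2(x)$.}
Suppose $\beta(x)=\rho_2(x)$. Choose $v'=(a,v_3,\dots,v_\ell)$ close to $(\rho_2,\dots,\rho_\ell)(x)$, with $a<\rho_2(x)$, and put $v=(a,v')$. By Step 2 and the commutativity of the $W_j$, the part $\{r_1<r_2\}$ of a small ball around $v$ has a lift. On it, each $F_j$ is the restriction of a smooth nowhere zero function defined near $v_j$, where $v_1=v_2=a$.

Choose $P\in\mathcal P$ with the following signs:
\begin{itemize}
\item $F_jP>0$ at $v_j$ for $j\ge3$;
\item $F_1P>0$ just below $a$, and $F_2P>0$ just above $a$;
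\item $P(a)\ne0$ if $F_1(a)F_2(a)>0$, and $P$ has a simple zero at $a$ otherwise.
\end{itemize}
This is possible, since we may prescribe the $\ell$ numbers $P(a),P'(a),P(v_3),\dots,P(v_\ell)$.

On the region $r_1<a<r_2$ near $v$, each function $\sum_j\pm\int\sqrt{P/F_j}\,dr_j$ has $g_0$-gradient of square length $\sum_jP(r_j)/\Delta_j$. By Lagrange interpolation this is a constant, so the gradient lines are geodesics. In the coordinates
$$u_1=\int_{r_1}^{a}\frac{dr}{\sqrt{F_1P}},\qquad u_j=\int_{v_j}^{r_j}\frac{dr}{\sqrt{F_jP}}\quad(j\ge2),$$
and for a suitable choice of signs, these geodesics solve $\dot u_j=1/|\Delta_j|$.

The inverse functions $r_j(u_j)$ solve $r''=\frac12(F_jP)'(r)$, so they extend smoothly across $u_j=0$. The rescaled system $u_j'=(r_2-r_1)/|\Delta_j|$ is therefore smooth at $u=0$, with $u_1',u_2'>0$ there. Its solution starting at $u=0$ enters our region. So some $g_0$-geodesic in the region tends to $v$, and it does so in finite affine time.

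By completeness, the lift of this geodesic has a limit $z\in M$, where $a$ is a double root of $\chi$. By Lemma \ref{lem:mult}(1), $d\chi(a)=0$ at $z$. On the other hand, (a) gives
$$F_1=-\,d\chi(t)(2\Lambda)\big|_{t=\rho_1}\quad\text{on }M^0 .$$
Passing to the limit, we get $F_1(a)=0$, a contradiction.

\emph{Step 4.} By Steps 2 and 3, the numbers $\alpha(x),\beta(x)$ and the function $F_1$ on $(\alpha(x),\beta(x))$ are locally constant along the level sets of $\rho_1$. They are also constant along the trajectories. As $M^0$ is connected, they do not depend on $x$. Thus $\rho_1(M^0)=(\alpha,\beta)$, and this interval is $(0,1)$ by \eqref{eq:01}. If $\ell\ge2$, this contradicts $\beta<\rho_2<1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:hyp}}
We now know that $\ell=1$. Write $\rho=\rho_1$, $F=F_1=\|d\rho\|^2$ and $V=\grad\rho=2\Lambda$. On $M^0$ we have the orthogonal decomposition
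$$TM=\C V\oplus E_0\oplus E_1,$$
where $E_0,E_1$ are the generalized eigenspaces for $0$ and $1$, possibly zero. The signature of each summand is constant, because $M^0$ is connected. It therefore suffices to show that $\C V\oplus E_0$ is definite at some point and that $\C V\oplus E_1$ is definite at some point.

If $M$ is closed, this is Lemma \ref{lem:end}(1) for $a=0$ and $a=1$.

Let $g$ be complete. Replacing $g$ by $-g$ if necessary, assume $F>0$. Since $\det(cA+d)$ is a constant multiple of $c\rho+d$, formula \eqref{eq:mob} gives
$$F(T\rho)=C\,T'(\rho)F(\rho)$$
with a constant $C>0$. Also $T(\rho)(1-T(\rho))=T'(\rho)\rho(1-\rho)$. So the positive function $u=F/(\rho(1-\rho))$ on $(0,1)$ satisfies $u\circ T=Cu$. Consequently $u$ is bounded away from zero near at least one end of $(0,1)$. After replacing $A$ by $\Id-A$ if necessary, this end is $0$.

A trajectory of $W_1$, parametrized by arc length $s$, is a geodesic with $\dot\rho^2=F$. By Lemma \ref{lem:order} and the lower bound on $u$, it approaches $\rho=0$ in finite time. By completeness it reaches a point $x_0$ with $\rho(x_0)=0$, say at $s=0$. The smooth function $\rho(s)$ has a minimum there, and $\rho\ge\mathrm{const}\cdot s^2$ on one side. So $\ddot\rho(0)>0$, and $u\to2\ddot\rho(0)$ as $\rho\to0$. Together with $u\circ T=Cu$, this forces $C=1$ and makes $u$ constant. In particular the geodesic also reaches $\rho=1$, and the two ends play symmetric roles.

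Let $S=\nabla V$, which commutes with $A$. We have $SV=\frac12F'(\rho)V$. Differentiating $(A-\rho)V=0$ along $E_0$ and using \eqref{eq:main}, we get
$$S=\tfrac12F\,(\rho-A)^{-1}\quad\text{on }E_0 .$$
As $\rho\to0$, all eigenvalues of $S$ on $\C V\oplus E_0$ therefore tend to $u/2>0$. So at $x_0$, the operator $S$ has only positive eigenvalues on the generalized kernel $E$ of $A$.

Since $\rho$ has a minimum at $x_0$, the form $g(S\cdot,\cdot)$ is nonnegative there. Being nondegenerate on $E$, it is positive definite on $E$. The operator $S^{-1}|_E$ is self-adjoint for this form and has positive eigenvalues. Hence $g$ is positive definite on $E$, and so on $\C V\oplus E_0$ near $x_0$. The same argument applies to $\C V\oplus E_1$. \qed

\section{Final step in the proof of Theorem \ref{thm:main}}\label{sec:final}
We may assume that there is a non-affine $f\in\HProj$, so $D(g)\ge2$. The case $D(g)\ge3$ is excluded by Theorem \ref{thm:FKMR} if $M$ is closed, and by Theorem \ref{thm:MN} if $g$ is complete and definite. If $g$ is complete and indefinite, it is excluded by Lemma \ref{lem:D3} applied to $f^*g$. So $D(g)=2$, and Section \ref{sec:D2} applies.

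A definite metric on a closed manifold is complete. Proposition \ref{prop:hyp} and Theorem \ref{thm:MN} therefore show in both cases that
\begin{equation}\label{eq:G0}
G_0\text{ fixes }\infty .
\end{equation}
Moreover, by Lemma \ref{lem:sign} and \eqref{eq:mob},
\begin{equation}\label{eq:neg}
\text{no element of $\HProj$ acts on $\mathcal S$ as a negative scalar.}
\end{equation}

\emph{Proof of (1).} By Proposition \ref{prop:conn}, $R$ is a compact interval. It is $G$-invariant. An element of $G^+$ fixes both endpoints of $R$ and is increasing on $R$, so it lies in $G_0$. By \eqref{eq:G0} it has three fixed points and is trivial. Hence $G$ has exactly two elements, and the nontrivial one moves $\infty$. The index is two by \eqref{eq:index}.

An affine $f$ now has $T_f=\mathrm{id}$, so it acts on $\mathcal S$ by a scalar, which is positive by \eqref{eq:neg}. Thus $f^*g$ is a positive constant multiple of $g$. Comparing total volumes shows that $f$ is an isometry.

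\emph{Proof of (2).} Suppose first that $G_0$ is nontrivial. It is normal in $G$, so by \eqref{eq:G0} it fixes every point of $G\cdot\infty$. The index is then at most two.

Now let $G_0$ be trivial. Then $G^+$ is cyclic of some finite order $k$, and the index is at most $2k$. We must show that $k\le k(p,q)$, and may assume $k\ge2$.

In a suitable basis of $\mathcal S$, some $f\in\HProj$ acts as $\lambda\mathcal R_{\pi/k}$, where $\lambda\in\R\setminus\{0\}$ and $\mathcal R_\varphi$ is the rotation through $\varphi$. Then $f^k$ acts as $-\lambda^k$. By \eqref{eq:neg}, \emph{$k$ is odd} and $\lambda<0$. Consequently $\mathcal R_{\pi/k}\sigma_g=\lambda^{-1}f^*\sigma_g$ has signature $(q,p)$.

Identify $t\in\R P^1$ with the line spanned by $(A-t)\sigma_g$, and $\infty$ with the line spanned by $\sigma_g$. The orbit $G^+\cdot\infty$ cuts $\R P^1$ into $k$ arcs, which $G^+$ permutes transitively. The number of eigenvalues of $A$ in an arc, counted with multiplicity, does not depend on the point of $M$: the non-constant eigenvalues are real and avoid the endpoints. So this number $m$ is the same for all arcs, and $m\ge1$. The non-real eigenvalues come in conjugate pairs. Hence $km\le n$ and $m\equiv km\equiv n\pmod2$.

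At a fixed point of $M$, the path of hermitian forms $\mathcal R_\varphi\sigma_g$, $0\le\varphi\le\pi/k$, runs over one arc. It starts with signature $(p,q)$ and ends with signature $(q,p)$. Each time it crosses an eigenvalue, the number of positive directions changes by at most the multiplicity of that eigenvalue. Therefore $m\ge|p-q|$. If $p=q$, then $m$ is even and so $m\ge2$. In all cases $m\ge\delta$, and $k$ is an odd integer with $k\le n/\delta$. This proves Theorem \ref{thm:main}. \qed

\appendix
\section{Proof of Theorem \ref{thm:sharp}}\label{app}
\subsection{Complete examples}
Put $k=k(p,q)$ and $\ell=k\delta$. Then $n-\ell=2m$ for some integer $m\ge0$. We write \eqref{eq:normal} in homogeneous coordinates and choose the data with dihedral symmetry.

\emph{The data.} Define signs $e_j$, $j\in\mathbb Z$, by $e_{j+\delta}=-e_j$ and
$$(e_1,\dots,e_\delta)=(1,\dots,1)\ \text{ if }p\ne q,\qquad(e_1,e_2)=(1,-1)\ \text{ if }p=q .$$
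Fix a small $\varphi_0>0$. Let $U_j$ be the open interval of length $\pi/(2\ell)$ centered at $c_j=\varphi_0+(j-\frac12)\pi/\ell$. For $\varphi\in U_j$ and $s>0$, put
$$F(s\cos\varphi,s\sin\varphi)=(-1)^{j-1}e_j\,s^{\ell+1}\cos^2\big(2\ell(\varphi-c_j)\big).$$
Since $k$ is odd, $F(-r)=(-1)^{\ell+1}F(r)$. So $F$ is homogeneous of degree $\ell+1$ for all real scalars.

Let $\Gamma\subset O(2)$ be generated by the rotation through $\pi/k$ and the reflection in the line of angle $\varphi_0$. These act on the indices by $j\mapsto j+\delta$ and $j\mapsto1-j$. For every $\mathcal R\in\Gamma$ we thus have $F\circ\mathcal R=\epsilon F$ with a constant $\epsilon=\pm1$.

View $\mathcal P$ as the space of binary forms of degree $\ell-1$, and set
$$M=U_1\times\dots\times U_\ell\times\mathcal P^*\times\C^m\times\C^m .$$
Represent a point of $U_j$ by a nonzero vector $r_j$ on the line of that angle. Denote the remaining coordinates by $y,z,w$. With $[\cdot,\cdot]$ the determinant and $\iota=(i,1)$, put
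$$\chi(v)=\prod_j[v,r_j],\qquad\chi_j=\chi/[\cdot,r_j],\qquad\Delta_j=\chi_j(r_j),$$
$$\theta(P)=dy(P)+\operatorname{Re}\Big(\tfrac i4P(\iota)\,(z\cdot d\bar w-\bar w\cdot dz)\Big).$$
For $u\in\R^2$ whose line avoids the closures of the $U_j$, define
$$g_u=\frac1{\chi(u)}\bigg(\sum_j\frac1{[u,r_j]}\Big(\frac{\Delta_j}{F(r_j)}[r_j,dr_j]^2+\frac{F(r_j)}{\Delta_j}\theta(\chi_j)^2\Big)+\operatorname{Re}\frac{\chi(\iota)\,dz\cdot d\bar w}{[u,\iota]}\bigg).$$
Define $J$ by requiring that $z,w$ be holomorphic and that $\theta(\chi_j)\circ J=\Delta_jF(r_j)^{-1}[r_j,dr_j]$. Neither definition depends on the scaling of the $r_j$.

Taking $r_j=(\rho_j,1)$, we see that $g=g_{(1,0)}$ has the form \eqref{eq:normal}, with $g_N=\operatorname{Re}(dz\cdot d\bar w)$ and $A_N(z,w)=(iz,-iw)$. So $g$ is K\"ahler. Moreover,
$$g_{(t,1)}=\chi(t)^{-1}g((t-A)^{-1}\cdot,\cdot).$$
By \eqref{eq:gbar} and \eqref{eq:conn}, all $g_u$ are $h$-projectively equivalent, and non-proportional vectors $u$ give different connections.

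The $j$-th block of $g$ has sign $e_j$, we have $e_1+\dots+e_\ell=|p-q|$, and the last block has signature $(m,m)$. So $g$ or $-g$ has signature $(p,q)$.

\emph{Symmetries.} Let $\mathcal R\in\Gamma$ and $\epsilon'=\epsilon\det\mathcal R$. Then $\mathcal R^{-1}\iota$ equals $\lambda\iota$ or $\lambda\bar\iota$ for some $\lambda\in\C$. Define a diffeomorphism $f$ of $M$ as follows.
\begin{itemize}
\item It sends each $r_j$ to $\mathcal Rr_j$, relabeled according to the interval in which it lies.
\item It sends $y$ to the functional $P\mapsto\epsilon'y(P\circ\mathcal R)$.
\item It sends $(z,w)$ to $(\epsilon'\lambda^{1-\ell}z,w)$ in the first case, and to $(\epsilon'\lambda^{1-\ell}w,z)$ in the second.
\end{itemize}
Then $f^*\theta(P\circ\mathcal R^{-1})=\epsilon'\theta(P)$. Up to the relabeling, $f$ multiplies $\Delta_j$ by $(\det\mathcal R)^{\ell-1}$, the form $\theta(\chi_j)$ by $\epsilon'(\det\mathcal R)^{\ell-1}$, and $[r_j,dr_j]$ by $\det\mathcal R$. Substituting, we find that $f$ preserves $J$ and that
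$$f^*g_{\mathcal Ru}=\epsilon\,g_u .$$
The $\Gamma$-orbit of the line $\R(1,0)$ consists of $2k$ lines. Hence $[\HProj:\Aff]\ge2k$.

\emph{Completeness.} The $\rho_j$ range over bounded intervals with disjoint closures, and $F_j$ vanishes to second order at their endpoints. Consider a geodesic on a bounded time interval. Evaluating the integral (I) at $t=\rho_j$ shows that
$$\frac{\Delta_j}{F_j}\dot\rho_j^2+\frac{F_j}{\Delta_j}\theta(\chi_j)(\dot\gamma)^2$$
is bounded. Its two terms have the same sign. So $|\dot\rho_j|\le\mathrm{const}\cdot\sqrt{|F_j|}$, each $\rho_j$ stays in a compact subinterval, and $\theta(\dot\gamma)$ is bounded.

The momenta conjugate to $y$ are constant, and $d\theta$ has constant coefficients. The Euler-Lagrange equation for $\xi=(z,w)$ therefore reads $\frac d{ds}(H\dot\xi)=\Omega\dot\xi$. Here $\Omega$ is a constant matrix and $H$ is the matrix of $g_N(\chi(A_N)\cdot,\cdot)$. Both $H$ and $H^{-1}$ are bounded. Hence $\dot\xi$ and $\xi$ are bounded, and then so are $\dot y$ and $y$. Thus $\dot\gamma$ stays in a compact subset of $TM$, and $g$ is complete. By Theorem \ref{thm:main}(2), the index is exactly $2k$.

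\subsection{Closed examples}
The existence of Riemannian examples of index two is noted in \cite{MN}. We obtain closed ones from the deformations of $g_{FS}$ in \cite{ACGT}.

For $g_{FS}$, the space $\mathcal S$ is the space of hermitian forms on $(\C^{n+1})^*$, with $\sigma_g$ corresponding to the identity matrix. Choose $0<c_0<\dots<c_n$ with $c_jc_{n-j}=1$, and let $A\sigma_g$ correspond to $\operatorname{diag}(c_0,\dots,c_n)$. A suitable antidiagonal matrix interchanges these two forms. It induces $f\in\HProj$ with $f^*A=A^{-1}$ and $f^*\sigma_g=A\sigma_g$.

The eigenvalues of $A$ at $[Z]$ are the roots of $\sum_i|Z_i|^2\prod_{j\ne i}(t-c_j)$. So $\ell=n$ and $c_{j-1}\le\rho_j\le c_j$. Wherever both inequalities are strict, $\rho_j$ is a simple eigenvalue and $d\rho_j\neq0$.

Let $\psi$ be a positive smooth non-constant function on $[c_0,c_n]$, equal to $1$ near every $c_j$, with $\psi(1/t)=\psi(t)$. Keep $A$ and the K\"ahler form. Divide the metric by $\psi(\rho_j)$ in the direction $\grad\rho_j$, and multiply it by $\psi(\rho_j)$ in the direction $J\grad\rho_j$. This change is smooth on all of $\C P(n)$, and in \eqref{eq:normal} it replaces $F_j$ by $\psi F_j$. We obtain a closed Riemannian K\"ahler manifold on which $A$ still solves \eqref{eq:main}.

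By the symmetry of $\psi$, the map $f$ is holomorphic for the new complex structure and still satisfies \eqref{eq:mob}. So it is $h$-projective and not affine. The new metric is not isomorphic to a multiple of $g_{FS}$: for $g_{FS}$ all solutions of \eqref{eq:main} are real-analytic, whereas some $\psi F_j$ is not. By Theorem \ref{thm:main}(1), the index is two. \qed

\end{document}
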